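\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathscr U}
\newcommand{\F}{\mathscr F}
\newcommand{\B}{\mathscr B}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1:} #2\par\smallskip}

\begin{document}
\title[Poisson algebras of microcausal functionals]{Complete nuclear Poisson algebras of microcausal functionals:\\ field dependent light cones and optimality of hypocontinuity}
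\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46F05; Secondary 81T20, 35A18}
\keywords{Microcausal functionals, equicausal functionals, Peierls bracket, nuclear spaces, hypocontinuity}

\begin{abstract}
We show that the microcausal functionals of a normally hyperbolic, possibly quasilinear, Lagrangian form a complete nuclear Poisson algebra under the Peierls bracket, when microcausality is imposed on Sobolev wave front sets and locally uniformly in the field. The light cones used are those of the linearized equation, and they vary with the field. For compactly supported variations of the field, we only assume that each background is globally hyperbolic. Equicausal functionals form a dense Poisson subalgebra. The product and the bracket are hypocontinuous, and no vector topology with a continuous point evaluation makes the bracket jointly continuous. We also determine exactly which functionals act on this algebra by retarded products.
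\end{abstract}

\maketitle

\section*{Introduction}

Since the work of Radzikowski \cite{Ra} and of Brunetti and Fredenhagen \cite{BF}, the observables of a field theory on a curved spacetime have been selected by wave front set conditions. The usual choice is the class of microcausal functionals: the wave front set of the $n$-th derivative should contain no point whose $n$ covectors all lie in the closed future cone, or all in the closed past cone. Brunetti, Fredenhagen and Ribeiro \cite{BFR} proposed this class, with the Peierls bracket, as the algebra of observables of a nonlinear classical theory. There are two difficulties. The spaces of distributions involved are not complete \cite{DB}. Moreover, Hawkins, Rejzner and Visser \cite{HRV} showed that, if the condition is imposed separately at each field, the bracket of two such functionals can be discontinuous.

Two partial remedies are known. Dabrowski \cite{Dab1,Dab2} replaced the wave front set by the union of the Sobolev wave front sets, and obtained complete nuclear commutative algebras of microcausal functionals for fixed cones \cite[Theorem 20]{Dab2}. He also constructed hypocontinuous retarded and Poisson brackets with field dependent propagators \cite[Theorem 21, Proposition 24]{Dab2}. These act on a different, ``operadic'' space, where first derivatives are smooth and singularities are controlled only by the open cones of an auxiliary metric. His construction assumes that all the light cones of the linearized equation lie between those of two fixed metrics, and that the propagators are locally bounded in the field. On the other hand, the equicausal functionals of \cite{HRV} are microcausal in the usual sense, and they are shown there to be closed under the bracket of a free theory.

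Our main result, Theorem \ref{main}, gives the Poisson structure of a nonlinear theory on the complete nuclear space of microcausal functionals itself. The cones may be the closed light cones of the linearized equation at each field. For compactly supported variations of the field, the only hypothesis is that each linearized operator is normally hyperbolic for a globally hyperbolic metric. No auxiliary metric and no bound on the propagators is required. The theorem applies, for instance, to the equation of timelike minimal graphs, which is outside the setting of \cite{Dab2}. The same proof shows that equicausal functionals are closed under these brackets, and that Dabrowski's space is their completion. Completeness, nuclearity and density hold for arbitrary field dependent cones (Theorem \ref{topology}).

Two converse results show what cannot be improved. By Theorem \ref{nogo}, the bracket is never jointly continuous, whatever space containing the local functionals and whatever vector topology are chosen, as long as one point evaluation is continuous. The non-continuity result \cite[Proposition 11]{Dab2} concerned tensor products in specific topologies. Theorem \ref{converse} completes the final remark of \cite{Dab2}, where retarded products are seen to leave the microcausal class. The retarded product with $G$ preserves that class if and only if $G$ satisfies the stronger wave front set condition of Collini and Hollands (see \cite{Col} and \cite[Example 18]{Dab2}).

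Several tools are borrowed. Sobolev wave front sets and the topology of convergence along smooth curves are used as in \cite{Dab2}, and uniformity on compact sets of fields as in \cite{HRV}. Section \ref{nets} is a version for families of H\"ormander's calculus \cite[\S 8.2]{Ho}; compare \cite{BDH}. The expansion of derivatives of propagators into chains, their wave front analysis at a fixed field, and the computation behind the Jacobi identity go back to \cite{BFR}. For finite dimensional families of compactly supported perturbations of a spatially compact spacetime, Strohmaier \cite{St} gives finer information on propagators than our Proposition \ref{propagators}.

We treat scalar valued functionals and Lagrangians of finite order, and we leave aside the vector valued and multilinear variants of \cite{Dab2}. For variations with arbitrary support we keep one causal hypothesis, Assumption \ref{A2}. It follows from the hypotheses of \cite{Dab2}, but we do not know whether it is automatic in that setting.

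The paper is organized as follows. Section 1 fixes notation. Part 1 contains the microlocal analysis: Section \ref{nets} deals with families of distributions and Section \ref{prop} with propagators. Part 2 is about functionals. Section \ref{spaces} defines the spaces and studies their topology, Section \ref{bilinear} gives a criterion for hypocontinuity, Section \ref{application} applies it to brackets, and Section \ref{optimal} proves the two converse results.

\section{Preliminaries}

Let $M$ be a connected second countable manifold of dimension $d\ge2$ with a fixed positive density, and let $E\to M$ be a real vector bundle. We fix auxiliary Riemannian metrics and compatible connections $\nabla$ on $TM$ and $E$. Distributions on $M^n$ are complex and take values in exterior tensor products of $E$ and $E^*$, which we omit from the notation. The manifold $M^0$ is a point. Outside coordinate computations, a letter denoting a covector includes its base point. We write $0$ for any zero covector and for the zero section.

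\subsection{Fields and smooth functionals}\label{fields}
Let $X$ be one of the spaces $\D(M,E)$, $\E(M,E)$ of real sections. Fix a smooth section $\ph_*$ and a $c^\infty$-open set $\U\subset\ph_*+X$. For $X=\E$ this is an open set of the Fr\'echet space, as in \cite{Dab2}. For $X=\D$ it is a set with open trace on $\ph_*+\D_K$ for each compact $K\subset M$. Every subset of $\E$ that is open in the Fr\'echet or the Whitney topology is a disjoint union of sets of this second kind.

A map on $\U$ is smooth if it sends smooth curves to smooth curves \cite{KM}. A compact subset $\K$ of $\U$ lies in a translate of a Fr\'echet space. By \cite[2.8]{KM}, every convergent sequence in $\U$ has a subsequence of the form $c(t_k)$, with $t_k\to0$ and $c:[0,1]\to\U$ smooth. In particular, smooth maps are continuous on compact sets. \emph{The notation $\ph_j\to\ph$ always refers to a convergent net that stays in a compact subset of $\U$.}

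A \emph{kernel field} on $M^a$ is a smooth map $T:\U\to\D'(M^a)$. By the kernel theorem, its $l$-th derivative is a kernel field $T^{(l)}$ on $M^a\times M^l$. We call $T$ \emph{proper} if, for every $l$ and all compact $K\subset M^a$ and $\K\subset\U$, the sets
\[
\supp T^{(l)}(\ph)\cap(K\times M^l),\qquad \ph\in\K,
\]
lie in one compact set. A smooth functional is a kernel field with $a=0$.

A \emph{local functional} has the form $\int_M\ell(j^k\ph)$. Here $\ell$ is smooth on an open subset of the jet bundle containing the jets of the elements of $\U$, and vanishes outside a compact subset of $M$. The \emph{smeared fields} $\Phi_f(\ph)=\la f,\ph\ra$, $f\in\D$, are examples.

\subsection{Regularization}
Choose a locally finite cover of $M$ by relatively compact charts, identified with open subsets of a torus and trivializing $E$. Let $(\chi_i)_{i\ge1}$ be a subordinate partition of unity, and let $\chi_i'$ be a cutoff in the $i$-th chart equal to $1$ near $\supp\chi_i$. Take a real even $\theta\in C_c^\infty(\R^d)$ equal to $1$ near $0$, and put
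\[
S_0=0,\qquad S_k=\sum_{i\le k}\chi_i'\,\theta(2^{-k}D)\,\chi_i .
\]
On $M^n$ we write $S_k$ for $S_k^{\otimes n}$ ($k\geq 1$). This operator has a smooth compactly supported kernel and rank $O(2^{kn(d+1)})$. It tends to the identity on $\D$, $\E$ and $\D'$, uniformly on compact sets. The family $(S_k)$ is uniformly properly supported and bounded in the space $\Psi^0(M^n)$ of pseudodifferential operators of order $0$. Over a given compact set and for large $k$, the difference $S_k-S_{k-1}$ only involves frequencies of size $2^k$. Hence $(2^{kr}(S_k-S_{k-1}))_k$ is bounded in $\Psi^r(M^n)$ for each $r$.

\part{Wave front sets of families and field dependent propagators}

\section{Contraction and duality for nets of distributions}\label{nets}

In this section $N,N_1,N_2$ are powers of $M$. A net $(u_j)$ of distributions on $N$ is \emph{locally bounded} if, on each relatively compact open set, it is eventually defined and bounded in $\D'$. Let $s\in\R\cup\{\infty\}$ and $H^\infty=C^\infty$. We define a closed cone $W_s(u_j)\subset T^*N$, \emph{containing the zero section}, as follows. A covector $\rho\ne0$ is not in $W_s(u_j)$ if there is $A\in\Psi^0(N)$, elliptic at $\rho$ and with compactly supported kernel, such that a tail of $(Au_j)$ is bounded in $H^s$. Put
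\[
W(u_j)=\bigcup_{s<\infty}W_s(u_j)\subset W_\infty(u_j).
\]
For a constant net, and up to the zero section, $W$ is the dual wave front set of \cite{Dab1} and $W_\infty$ is the usual wave front set. Neither set increases when we apply a bounded, uniformly properly supported family of pseudodifferential operators. Up to a shift of $s$ by at most $\dim N$, the condition $\rho\notin W_s(u_j)$ means that in a chart, for a cutoff $\chi$ not vanishing at the base point, a bound $|\widehat{\chi u_j}(\xi)|\le C\la\xi\ra^{-s}$ eventually holds in a cone around $\rho$.

Nets serve to express local uniformity. Suppose that each member of a family of distributions is attached to a point of a compact metric space, and that these points approach $t_0$. There is a net whose tails are the subfamilies attached to the neighbourhoods of $t_0$. We call it the \emph{full net} at $t_0$.

The \emph{contraction} of $a\in\D'(N_1\times N)$ and $b\in\D'(N\times N_2)$ is
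\[
a\circ b=\lim_{k\to\infty}\int_N(S_ka)(S_kb),
\]
on any open set where this limit exists in $\D'$. Pairings and tensor products are special cases.

\begin{lemma}\label{contraction}
Let $(a_j)$ and $(b_j)$ be locally bounded nets on $N_1\times N$ and $N\times N_2$. Assume that on the supports of one of the two nets, the variable in $N$ stays in a fixed compact set when the other variable stays in a compact set. Assume also that
\begin{equation}\label{noopposite}
(0,\eta)\in W(a_j),\quad(-\eta,0)\in W(b_j)\quad\Longrightarrow\quad\eta=0 .
\end{equation}
Then $(a_j\circ b_j)$ is a locally bounded net, and
\[
W(a_j\circ b_j)\subset\{(\xi,\zeta):\ (\xi,\eta)\in W(a_j)\text{ and }(-\eta,\zeta)\in W(b_j)\text{ for some }\eta\}.
\]
If $a_j\to a$ and $b_j\to b$ in $\D'$, then $a_j\circ b_j\to a\circ b$. The lemma also holds with $W_\infty$ in place of $W$ throughout.
\end{lemma}

\begin{proof}
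Put $u_j=a_j\otimes1$ and $v_j=1\otimes b_j$, on the manifold $N_1\times N\times N_2$ of dimension $D$. The Fourier description gives $W(u_j)\subset W(a_j)\times0$ and $W(v_j)\subset0\times W(b_j)$. By \eqref{noopposite}, $W(u_j)\cap-W(v_j)=0$. We first show that $u_jv_j$ is locally bounded and $W(u_jv_j)\subset W(u_j)+W(v_j)$.

Work in a small chart around a point $x$. There is $m\ge0$ such that the localized Fourier transforms of $u_j$ and $v_j$ are eventually uniformly $O(\la\xi\ra^m)$. Fix $s>m+D$. Choose closed conic neighbourhoods $U,V$ of the fibres at $x$ of $W_s(u_j),W_s(v_j)$, with $U\cap-V=\{0\}$. If $\xi_0$ is a covector at $x$ outside $W(u_j)+W(v_j)$, we can also arrange that $\xi_0$ is outside the closed cone $U+V$. For a cutoff $\chi$ supported close to $x$, we eventually have
\begin{equation}\label{majorant}
|\widehat{\chi u_j}(\xi)|\le C\big(\la\xi\ra^m1_U(\xi)+\la\xi\ra^{-s}\big),\qquad
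|\widehat{\chi v_j}(\xi)|\le C\big(\la\xi\ra^m1_V(\xi)+\la\xi\ra^{-s}\big).
\end{equation}
The same bounds hold, uniformly in $k$, with $S_ka_j,S_kb_j$ in place of $a_j,b_j$.

Consider the convolution of the two majorants. The term containing both $1_U$ and $1_V$ vanishes outside $U+V$. It is $O(\la\xi\ra^{2m+D})$, because $|\eta|+|\eta'|\le C|\eta+\eta'|$ on $U\times V$. The other three terms are $O(\la\xi\ra^m)$. They are $O(\la\xi\ra^{m+D-s})$ in a small cone around $\xi_0$, since there $|\xi|+|\eta|\le C|\xi-\eta|$ for $\eta\in U\cup V$. By dominated convergence the regularized products converge near $x$, their limits $u_jv_j$ are bounded there, and $\xi_0\notin W_{s-m-2D}(u_jv_j)$. As $m$ does not depend on $s$, the claim follows. If $a_j$ and $b_j$ converge, the Fourier transforms converge locally uniformly, and \eqref{majorant} gives the convergence of the products.

Now integrate over $N$. Locally in $N_1\times N_2$, we use a finite partition of unity on the relevant compact part of $N$ and evaluate Fourier transforms at zero frequency in $N$. This shows that $(\xi,\zeta)\in W(a_j\circ b_j)$ only if $(\xi,0,\zeta)\in W(u_jv_j)$ over some point of $N$, which is the stated bound. For $W_\infty$, the cones, cutoffs and tails are chosen independently of $s$.
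\end{proof}

Iterated contractions can be performed in any order for which the lemma applies. Indeed, by the convergence statement, they are all limits of the same integral of regularized factors.

\begin{lemma}\label{duality}
Let $\ph_j\to\ph$, let $(u_j)$ be a bounded net in $\D'(N)$ with the same index set, and let $0\ne\rho\in W(u_j)$. There are indices $j_k$, $k\ge1$, and a sequence $v_k\in\D(N)$, bounded in $\D'(N)$, such that
\[
\ph_{j_k}\to\ph,\qquad W(v_k)\subset0\cup\R_+(-\rho),\qquad|\la u_{j_k},v_k\ra|\to\infty .
\]
\end{lemma}

\begin{proof}
Work with one component in a chart, with $\rho=(x_0,\xi_0)$. Take cutoffs $\chi_k$ with $\chi_k(x_0)=1$ and supports shrinking to $x_0$, and open cones $V_k$ shrinking to the ray of $\xi_0$. There is $r\ge0$, independent of $k$, such that $\sup_{V_k}\la\xi\ra^r|\widehat{\chi_ku_j}|$ is unbounded on every tail. On bounded sets of frequencies, $\widehat{\chi_ku_j}$ is bounded uniformly in $j$. So we can choose $j_k$ with $\ph_{j_k}\to\ph$, and $\xi_k\in V_k$ with
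\[
|\xi_k|\ge k+\|\chi_k\|_{C^k},\qquad|\xi_k|^r\,|\widehat{\chi_ku_{j_k}}(\xi_k)|\ge k .
\]
Put $v_k=|\xi_k|^r\chi_ke^{-ix\cdot\xi_k}$. For $k\ge m$ we have $|\widehat{v_k}(\eta)|\le C_m|\xi_k|^{r+1}\la\eta+\xi_k\ra^{-m}$. Thus $\widehat{v_k}$ is uniformly $O(\la\eta\ra^{r+1})$, and uniformly rapidly decreasing outside each conic neighbourhood of $-\xi_0$.
\end{proof}

\begin{lemma}\label{Leibniz}
Let $T$ be a proper kernel field on $N_1\times N$. Let $T'$ be a kernel field on $N$ such that each $T'^{(l)}$, $l\ge0$, maps compact subsets of $\U$ to bounded subsets of $\E'$. Assume that $T^{(k)}(\ph_j)$ and $T'^{(l)}(\ph_j)$ satisfy \eqref{noopposite} for contraction over $N$, for all $k,l$ and all $\ph_j\to\ph$. Then $T\circ T'$ is a proper kernel field, and its derivatives are given by the Leibniz formula.
\end{lemma}

\begin{proof}
Fix a smooth curve $c$ and consider full nets at $t_0$. A derivative of $t\mapsto T(c(t))$ is a finite sum of kernels $T^{(k)}(c(t))$ evaluated on derivatives of $c$. By Lemma \ref{contraction}, its set $W$ consists of covectors $\rho$ with $(\rho,0)\in W(T^{(k)}(c(t)))$ for some $k$. The same holds for its difference quotients at $t_0$, which are averages of the next derivative. This applies to $T'$ too. Hence any two such nets, one from $T$ and one from $T'$, satisfy \eqref{noopposite}. The convergence statement of Lemma \ref{contraction} justifies the usual proof of the product rule, and by induction $(T\circ T')(c(t))$ is smooth. Taking lines for $c$ gives the Leibniz formula, and properness follows from it.
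\end{proof}

\section{Propagators}\label{prop}

Let the Lagrangian $\mathscr L$ be a smooth real function on an open subset of a finite jet bundle of $E$ containing the jets of the elements of $\U$. The derivatives of the formal action $\int\mathscr L$ are defined, and symmetric, on sections whose supports have compact intersection. The second derivative defines a formally symmetric differential operator $P_\ph$ from $E$ to $E^*$.

Let $\nu_n$ be the union of the zero section of $T^*M^n$ and the conormal bundle of the thin diagonal. The kernel $P^{(l)}(\ph)$ is a sum of derivatives of the delta distribution on this diagonal, with coefficients that are smooth functions of a jet of $\ph$. The same is true of the derivatives of a local functional $F$. Therefore
\begin{equation}\label{local}
W_\infty(P^{(l)}(\ph_j))\subset\nu_{l+2},\qquad W_\infty(F^{(n)}(\ph_j))\subset\nu_n .
\end{equation}

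\begin{assumption}\label{A1}
For $\ph\in\U$, the operator $P_\ph$ has order two and principal symbol $g_\ph^{-1}(\xi,\xi)\,\iota_\ph$, where $g_\ph$ is a globally hyperbolic metric and $\iota_\ph:E\to E^*$ is an isomorphism. Both are smooth functions of a finite jet of $\ph$, and $g_\ph$ has a time orientation depending continuously on $\ph$.
\end{assumption}

We write $J^\pm_\ph$ for causal futures and pasts, and $V_+(g_\ph)\subset T^*M$ for the open future cone. Closed cones include $0$. By \cite[\S 3.4]{BGP}, there are unique operators $\Delta^\pm_\ph:\D\to\E$ with $P_\ph\Delta^\pm_\ph f=\Delta^\pm_\ph P_\ph f=f$ and $\supp\Delta^\pm_\ph f\subset J_\ph^\pm(\supp f)$. They are continuous and are transposes of each other. Put $\Delta=\Delta^+-\Delta^-$. By \cite{BS}, $g_\ph$ has a \emph{temporal function} $\tau$: a smooth function with timelike differential that increases from $-\infty$ to $+\infty$ along every inextendible future directed causal curve.

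\begin{ex}\textbf{Timelike minimal graphs.}
On Minkowski space $(\R^d,g_0)$, with signature $(-+\dots+)$, let $\mathscr L=(1+g_0^{-1}(d\ph,d\ph))^{1/2}$. Let $\U$ be the set of all $\ph\in\D(\R^d)$ for which the radicand is positive. Then $g_\ph=g_0+d\ph\otimes d\ph$. Its causal vectors are causal for $g_0$, so Assumption \ref{A1} holds. The cones of causal vectors can be arbitrarily thin, so no fixed Lorentzian cone lies inside all of them. Also, $\mathscr L$ is not defined on any nonempty open subset of $\E$.
\end{ex}

\begin{assumption}\label{A2}
For all compact sets $K\subset M$ and $\K\subset\U$, there is a compact set $K'\subset M$ containing $J_\ph^+(K)\cap J_\ph^-(K)$ for every $\ph\in\K$.
\end{assumption}

This clearly holds if, as in \cite{Dab2}, the causal vectors of all the $g_\ph$ are causal for one globally hyperbolic metric $g'$.

\begin{lemma}\label{causal}
If $X=\D$, Assumption \ref{A2} follows from Assumption \ref{A1}.
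\end{lemma}

\begin{proof}
Fix $\ph\in\K$. After enlarging $K$, we have $g_\psi=g_\ph$ outside the interior of $K$ for all $\psi\in\K$. Consider a $g_\psi$-causal curve with both ends in $K$. Each of its points outside $K$ lies on a subarc that meets $K$ exactly at its two ends. This subarc is $g_\ph$-causal. So we can take $K'=J_\ph^+(K)\cap J_\ph^-(K)$.
\end{proof}

For the rest of this section both assumptions are in force. Let $\ph_j\to\ph$, let $\tau$ be a temporal function for $g_\ph$, and let $K$ be compact. Eventually $d\tau$ is $g_{\ph_j}$-timelike on $K'$, and hence
\begin{equation}\label{order}
x,y\in K,\quad y\in J^+_{\ph_j}(x)\quad\Longrightarrow\quad\tau(y)\ge\tau(x).
\end{equation}
We write $\alpha\sim\alpha'$ if both covectors are zero, or if they are nonzero null covectors on the same integral curve of the Hamiltonian vector field of $g_\ph^{-1}(\xi,\xi)$.

\begin{proposition}\label{propagators}\
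\begin{enumerate}
\item[(a)] For compact $K\subset M$, $\K\subset\U$ and an integer $s\ge0$, there is $C$ such that $\|\Delta^\pm_\ph f\|_{H^{s+1}(K)}\le C\|f\|_{H^s}$ for all $f\in\D_K$ and $\ph\in\K$.
\item[(b)] $\Delta^\pm$ are proper kernel fields on $M^2$. For $\psi_i\in\D$,
\begin{equation}\label{chain}
(\Delta^\pm)^{(l)}[\psi_1,\dots,\psi_l]=\sum(-1)^r\Delta^\pm P_{I_1}\Delta^\pm\cdots P_{I_r}\Delta^\pm .
\end{equation}
The sum runs over the ordered partitions $(I_1,\dots,I_r)$ of $\{1,\dots,l\}$ into nonempty sets, and $P_I=P^{(|I|)}[(\psi_i)_{i\in I}]$.
\item[(c)] If $\ph_j\to\ph$, then
\begin{align*}
W_\infty(\Delta^\pm_{\ph_j})&\subset\{(\alpha,-\alpha'):\ \alpha\sim\alpha'\text{ or }\alpha=\alpha'\},\\
W_\infty(\Delta_{\ph_j})&\subset\{(\alpha,-\alpha'):\ \alpha\sim\alpha'\}.
\end{align*}
\end{enumerate}
\end{proposition}

Part (a) gives the local boundedness that is assumed in \cite[Propositions 23 and 24]{Dab2}.

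\begin{proof}
Up to reversing the time orientation, the statements on $\Delta^-$ are the same as those on $\Delta^+$.

\step{1}{Energy estimate.}
It is enough to prove (a) for $\psi\in\K$ close to a given $\ph\in\K$, and for real $f$. Choose a temporal function $\tau$ and a future timelike vector field $Z$ for $g_\ph$, and a cutoff $\chi\ge0$ equal to $1$ near $K'$. For $\psi$ close to $\ph$, both $d\tau$ and $Z$ are uniformly $g_\psi$-timelike on $\supp\chi$.

Put $u=\Delta^+_\psi f$, $e=\sum_{i\le s+1}|\nabla^iu|^2$ and $e'=\sum_{i\le s}|\nabla^if|^2$. For $i\le s$, the section $w=\nabla^iu$ satisfies $|g_\psi^{ab}\nabla_a\nabla_bw|^2\le C(e+e')$ on $\supp\chi$. Let $Y$ be the sum of $|u|^2Z$ and of the usual energy currents of these sections,
\[
-\big(\nabla^aw\cdot\nabla_bw-\tfrac12\delta^a_b\,\nabla^cw\cdot\nabla_cw\big)Z^b ,
\]
with indices raised by $g_\psi$. On $\supp\chi$, the field $Y$ is future causal or zero for $g_\psi$, and
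\[
d\tau(Y)\ge e/C,\qquad|\dv Y|\le C(e+e'),
\]
uniformly in $\psi$.

Let $\Omega=J^-_\psi(K)$ and $\kappa>0$. The backward flow of the compactly supported field $\chi\exp(-\kappa\tau)Y$ maps $\Omega$ into itself. Differentiating volumes at time $0$ shows that the divergence of this field has nonnegative integral over $\Omega$. Since $\Omega\cap\supp u\subset K'$, we obtain
\[
0\le\int_{\Omega\cap K'}\exp(-\kappa\tau)\big((C-\kappa/C)e+Ce'\big).
\]
As $K\subset\Omega\cap K'$, a large $\kappa$ gives (a).

\step{2}{Smoothness.}
Write $P_t,\Delta_t^+$ for the operators along a smooth curve, and fix $t_0$. Let $f\in\D_K$ and $u=\Delta^+_{t_0}f$. Let $\tau$ be a temporal function for the metric at $t_0$, and $T>\max_K\tau$. Take a smooth function $\omega$ equal to $1$ for $\tau\le T$ and to $0$ for $\tau\ge T+1$. Then $\omega u$ is supported in a fixed compact set, so
\[
\omega u=\Delta^+_tP_t(\omega u)=\Delta^+_tf+\Delta^+_t[P_{t_0},\omega]u+\Delta^+_t(P_t-P_{t_0})\omega u .
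\]
By \eqref{order}, the middle term vanishes near $K$ for $t$ close to $t_0$. Hence, near $K$,
\[
\Delta^+_tf-\Delta^+_{t_0}f=-\Delta^+_t(P_t-P_{t_0})\,\omega\,\Delta^+_{t_0}f .
\]
By (a), $t\mapsto\Delta^+_t$ is continuous in all the operator norms $H_K^{s+2}\to H^s(K)$. The same identity then shows that it is differentiable in the norms $H_K^{s+4}\to H^s(K)$, with derivative $-\Delta^+_t\dot P_t\Delta^+_t$. Between $K$ and $K$ we may replace $\dot P_t$ by $\chi\dot P_t$, with $\chi$ as in Step 1. Smoothness and \eqref{chain} follow by induction. At a point $(x,y,z_1,\dots,z_l)$ of the support of $(\Delta^+)^{(l)}(\ph)$, every $z_i$ lies in $J^+_\ph(y)\cap J^-_\ph(x)$. So $\Delta^+$ is proper by Assumption \ref{A2}.

\step{3}{Wave front sets.}
We follow H\"ormander's method of commuting operators \cite[\S 23.1]{Ho}, in the semiclassical calculus \cite[Chapter 14]{Zw}. The maps $\iota_{\ph_j}^{\pm1}$ are bounded in $C^\infty$, so we may work with $L_j=\iota_{\ph_j}^{-1}P_{\ph_j}$ and its retarded inverse $G_j=\Delta^+_{\ph_j}\iota_{\ph_j}$.

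Let $\alpha=(x_0,\xi_0)$ and $\alpha'=(y_0,\eta_0)$ satisfy $\alpha\not\sim\alpha'$ and $\alpha\ne\alpha'$. By transposition we may assume $\xi_0\ne0$. Let $f$ be $\chi'e^{iy\cdot\eta/h}$ times an element of a local frame, with $\chi'$ supported close to $y_0$ and $\eta$ close to $\eta_0$. Put $u=G_jf$. By (a), $u$ is bounded in $L^2_{loc}$. We must show that $\widehat{\chi u}(\xi/h)=O(h^\infty)$ for $\chi$ supported close to $x_0$ and $\xi$ close to $\xi_0$, uniformly in $\xi,\eta$ and on a tail of the net. By the elliptic parametrix construction, it suffices to find for each $s$ a bounded family of semiclassical operators $Q_j$, uniformly elliptic near $\alpha$, such that $Q_ju=O(h^{s-2})$ in $L^2$ near $x_0$. The neighbourhoods and the tail must not depend on $s$.

If $\alpha$ is not null, take $Q_j=Q\,h^2L_j$, where $Q$ is elliptic at $\alpha$ and microlocalized away from $\alpha'$. Then $Q_ju=h^2Qf=O(h^\infty)$. For $\Delta$ in place of $\Delta^+$ we have $L_ju=0$, and this argument also excludes $\alpha'=\alpha$.

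If $\alpha$ is null, let $\tau$ be a temporal function for $g_\ph$. Choose a compact arc of the bicharacteristic through $\alpha$, with $\alpha$ in its interior, whose ends lie over points $x_-,x_+$ with
\[
\tau(x_-)<\tau(y_0),\qquad\tau(x_+)>\tau(x_0).
\]
The arc is embedded and does not contain $\alpha'$. Take a small hypersurface through $\alpha$ transversal to the arc, and move it by the Hamiltonian flow of $p_j=g_{\ph_j}^{-1}(\xi,\xi)$. The resulting flow boxes converge smoothly with $j$. So they eventually lie in a thin tube around the arc, away from $\alpha'$.

Let $q_{j,0}$ be the scalar symbol that is constant along the flow and equals, on the hypersurface, a fixed cutoff with value $1$ near $\alpha$. Since $p_j$ is scalar, the principal symbol of $h^{-1}[h^2L_j,\mathrm{Op}_h(q)]$ is a nonzero constant times $H_{p_j}q$, plus a term containing no derivative of $q$. We can therefore cancel the successive terms of the commutator by solving linear transport equations for $q_{j,1},\dots,q_{j,s}$, with zero data on the hypersurface. The solutions are bounded in $C^\infty$ uniformly in $j$. Cut off $\sum_ih^iq_{j,i}$ near the two ends of the box and quantize it. This gives $Q_j$ with
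\[
[h^2L_j,Q_j]=B_j^-+B_j^++O(h^s)_{L^2\to L^2}.
\]
Here $B_j^\pm$ has its kernel supported close to $(x_\pm,x_\pm)$, and all kernels are supported in a fixed compact set. Since $Q_ju\in\D$,
\[
Q_ju=G_jL_jQ_ju=G_j\big(Q_jf+h^{-2}B_j^-u+h^{-2}B_j^+u+O(h^{s-2})_{L^2}\big).
\]
We have $Q_jf=O(h^\infty)$. By \eqref{order}, eventually $u$ vanishes near $x_-$ and $G_jB_j^+u$ vanishes near $x_0$. Now (a) gives the required bound.
\end{proof}

\part{Functionals controlled by field dependent cones}

\section{The spaces and their topology}\label{spaces}

A \emph{system of cones} $\lambda$ assigns to each $n\ge0$ and $\ph\in\U$ a permutation invariant cone $\lambda_n(\ph)\subset T^*M^n$ containing the zero section, in such a way that
\begin{equation}\label{system}
(\xi,0)\in\lambda_{n+1}(\ph)\quad\Longrightarrow\quad\xi\in\lambda_n(\ph).
\end{equation}
No regularity is required, either of the cones or of their dependence on $\ph$. We call $\lambda$ \emph{multiplicative} if $\lambda_m(\ph)\times\lambda_n(\ph)\subset\lambda_{m+n}(\ph)$.

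Let $\F_\lambda$ be the space of proper smooth functionals $F:\U\to\mathbb C$ such that
\[
W(F^{(n)}(\ph_j))\subset\lambda_n(\ph)\qquad\text{for all $n$ and all }\ph_j\to\ph .
\]
Let $\F_\lambda^{ec}$ be the subspace defined by the same condition on $W_\infty$. It contains the polynomials in smeared fields.

A \emph{test set} of degree $n$ consists of a smooth curve $c:[0,1]\to\U$ and a set $B\subset[0,1]\times\D'(M^n)$ with bounded projection to $\D'(M^n)$, such that
\[
W(v_j)\cap-\lambda_n(c(t))=0\qquad\text{for every net $(t_j,v_j)$ in $B$ with }t_j\to t .
\]
We give $\F_\lambda$ the Hausdorff topology defined by the seminorms
\[
p_{c,B}(F)=\sup_{(t,v)\in B}|\la F^{(n)}(c(t)),v\ra| .
\]
The pairings exist by Lemma \ref{contraction}, and Lemma \ref{bounded} below shows that the suprema are finite. A test set is \emph{smooth} if all its distributions lie in $\D(M^n)$. Smooth test sets already define the topology, because $\{(t,S_kv):(t,v)\in B,\ k\ge1\}$ is a smooth test set whose seminorm dominates $p_{c,B}$.

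\begin{ex}\label{mu}\textbf{Microcausal functionals.}
For each $\ph$, let $\Gamma=\Gamma_\ph\subset T^*M$ be a set whose fibres are convex cones, with $\Gamma\cap-\Gamma=0$. The main case is $\Gamma_\ph=\overline{V_+}(g_\ph)$. Define $\mu_n(\ph)$ as the set of $\xi\in T^*M^n$ such that
\[
\xi\in\Gamma^n\cup(-\Gamma)^n\quad\Longrightarrow\quad\xi=0 .
\]
This is a multiplicative system. We call the elements of $\F_\mu$ \emph{microcausal} and those of $\F_\mu^{ec}$ \emph{equicausal}.
\end{ex}

\begin{ex}\label{o}\textbf{The Collini--Hollands condition.}
With $\Gamma$ as above, define $o_n(\ph)$ as the set of $\xi\in T^*M^n$ such that, for each $i$ and both signs,
\[
\xi_k\in\pm\Gamma\ \text{ for all }k\ne i\quad\Longrightarrow\quad\xi_i\in\mp\Gamma .
\]
This is also a multiplicative system. Convexity of $\Gamma$ and $\Gamma\cap-\Gamma=0$ give $\nu_n\subset o_n\subset\mu_n$, and
\begin{equation}\label{onozero}
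(0,\gamma)\in o_{n+1},\ \gamma\in T^*M\quad\Longrightarrow\quad\gamma=0 .
\end{equation}
By \eqref{local}, local functionals belong to $\F_o^{ec}\subset\F_\mu^{ec}$.
\end{ex}

\begin{remark}
Suppose that $X=\E$ and that $\Gamma$ is the closed future cone of a fixed metric. By \cite[Lemma 3]{Dab2}, $F\in\F_\mu$ means that each $F^{(n)}$ maps compact sets to bounded sets of the complete space $\E'_{\mu_n,\overline{\mu_n}}$ used there. By \eqref{system} and Taylor's formula, this is equivalent to smoothness of all the $F^{(n)}$ with values in these spaces. Thus $\F_\mu$ is the microcausal space of \cite[\S 5]{Dab2}, with the topology $\mathcal I_c$ and without restriction on the spacetime support. Similarly, $F\in\F^{ec}_\mu$ means that, for compact $\K$, the set $F^{(n)}(\K)$ has uniformly compact support and is bounded in $\D'_\Xi$ for a closed cone $\Xi\subset\mu_n$. This is the equicontinuity condition of \cite{HRV}. These identifications are not used in the proofs.
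\end{remark}

\begin{lemma}\label{bounded}
For a set $\B$ of smooth functionals, the following are equivalent.
\begin{enumerate}
\item[(a)] For every smooth test set, $p_{c,B}$ is bounded on $\B$.
\item[(b)] For each $n$ and each compact $\K\subset\U$, the set $\{F^{(n)}(\ph):F\in\B,\ \ph\in\K\}$ is bounded in $\E'(M^n)$. Moreover $W(F_j^{(n)}(\ph_j))\subset\lambda_n(\ph)$ whenever $F_j\in\B$ and $\ph_j\to\ph$.
\end{enumerate}
In particular, a smooth functional belongs to $\F_\lambda$ if and only if all these seminorms are finite on it.
\end{lemma}

\begin{proof}
If (a) fails, there are $F_k\in\B$ and $(t_k,v_k)\in B$ with $t_k\to t$ and with $|\la F_k^{(n)}(c(t_k)),v_k\ra|\to\infty$. By Lemma \ref{contraction}, (b) fails.

Suppose that (b) fails. We claim that there are sequences $F_k\in\B$, $\ph_k\to\ph$ and $v_k\in\D(M^n)$, the last one bounded in $\D'$, such that
\[
W(v_k)\cap-\lambda_n(\ph)=0,\qquad|\la F_k^{(n)}(\ph_k),v_k\ra|\to\infty .
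\]
If the set in (b) is unbounded in $\D'$, a constant sequence $v_k$ will do. If the supports of its elements are not contained in one compact set, take $v_k$ with supports leaving every compact set. In the remaining case use Lemma \ref{duality}. After passing to a subsequence, $\ph_k=c(t_k)$ with $c$ smooth and $t_k\to0$. Then $\{(t_k,v_k)\}$ is a smooth test set that violates (a).
\end{proof}

\begin{theorem}\label{topology}
For every system of cones, $\F_\lambda$ is complete and nuclear, and the polynomials in smeared fields are dense in it. In particular $\F_\lambda$ is the completion of $\F_\lambda^{ec}$.
\end{theorem}

\begin{proof}\
\step{1}{Completeness.}
Let $(F_i)$ be a Cauchy net. Tensor products of derivatives of a smooth curve $c$ form test sets, so $F_i\circ c$ converges in $C^\infty$. Hence the pointwise limit $F$ is smooth. For each $\ph$, the net $F_i^{(n)}(\ph)$ is Cauchy in the complete space $\D'(M^n)$. Restriction to lines and polarization identify its limit as $F^{(n)}(\ph)$. For a smooth test set we therefore have
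\[
p_{c,B}(F-F_i)\le\limsup_{i'}p_{c,B}(F_{i'}-F_i).
\]
So $F\in\F_\lambda$ by Lemma \ref{bounded}, and $F_i\to F$.

\step{2}{Nuclearity.}
We use Pietsch's criterion \cite[4.1.5]{Pi}. A space is nuclear if each seminorm of a defining family is bounded by $\int|\ell(\cdot)|\,dm(\ell)$, for a finite positive Radon measure $m$ on a weakly compact equicontinuous set of linear forms.

Let $(c,B)$ be a smooth test set of degree $n$, and put $r=n(d+1)$. For $k\ge1$ and a closed dyadic interval $I\subset[0,1]$ of length $2^{-k}$, consider
\[
B_{k,I}=\{2^{k(r+2)}(S_k-S_{k-1})v:\ (t,v)\in B,\ t\in I\}.
\]
This is a bounded set spanning a space of dimension $O(2^{kr})$. Choose a basis $\beta_{k,I}\subset B_{k,I}$ of this space whose determinant, in absolute value, is at least half the supremum over all such choices. By Cramer's rule, the coordinates of the elements of $B_{k,I}$ in this basis have modulus at most $2$. Now use $v=\sum_k(S_k-S_{k-1})v$ and the inequality $\sup_I|a|\le2^k\int_I(|a|+|\dot a|)$. We get
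\begin{multline*}
p_{c,B}(F)\le2\sum_{k,I}\ \sum_{e\in\beta_{k,I}}2^{-k(r+1)}\\
\times\int_I\Big(|\la F^{(n)}(c(t)),e\ra|+|\la F^{(n+1)}(c(t)),e\otimes\dot c(t)\ra|\Big)dt .
\end{multline*}
The total mass on the right is $O(\sum_k2^{-k})$, and the linear forms depend weakly continuously on $t$. It remains to prove that they are equicontinuous.

We show that $B'=\{(t,e):t\in I,\ e\in\beta_{k,I}\text{ for some }k,I\}$ is a test set. It is bounded in $\D'$, because the operators $2^{k(r+2)}(S_k-S_{k-1})$ are bounded in $\Psi^{r+2}$. Fix $t_0$, a nonzero $\rho\in-\lambda_n(c(t_0))$, and $s$. Apply the test set condition to the full net of $B$ at $t_0$. It gives $\delta>0$ such that the $v$ with $(t',v)\in B$ and $|t'-t_0|<2\delta$ are bounded in $H^{s+r+2}$ microlocally near $\rho$. Hence the $e\in\beta_{k,I}$, where $2^{-k}<\delta$ and $I$ meets $(t_0-\delta,t_0+\delta)$, are bounded in $H^s$ microlocally near $\rho$. The values of $k$ with $2^{-k}\ge\delta$ contribute finitely many smooth sections. So $B'$ is a test set. By \eqref{system}, so is $\{(t,e\otimes\dot c(t)):(t,e)\in B'\}$.

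\step{3}{Density.}
Fix $F\in\F_\lambda$ and finitely many test sets. Put $\pi_k\ph=\ph_*+S_k(\ph-\ph_*)$. For large $k$, $\pi_k$ maps the corresponding curves into $\U$. We claim that, for each of the test sets,
\[
\sup_{(t,v)\in B}\big|\la F^{(n)}(\pi_kc(t)),S_kv\ra-\la F^{(n)}(c(t)),v\ra\big|\longrightarrow0 .
\]
Otherwise there are $k_i\to\infty$ and $(t_i,v_i)\in B$ along which the difference stays away from $0$. We may assume $t_i\to t$ and $v_i\to v$ in $\D'$. Then $\pi_{k_i}c(t_i)\to c(t)$, $S_{k_i}v_i\to v$, and $W(S_{k_i}v_i)\subset W(v_i)$. By Lemma \ref{contraction}, both pairings tend to $\la F^{(n)}(c(t)),v\ra$, a contradiction.

Fix a large $k$. The restriction of $F$ to $\U\cap(\ph_*+\operatorname{im}S_k)$ is a smooth function on an open set of a finite dimensional affine space. Approximate it, with enough derivatives, by a polynomial $q$ on the compact image of our curves under $\pi_k$. Then $q\circ\pi_k$ is a polynomial in smeared fields, and it is close to $F$ for the given seminorms.
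\end{proof}

\section{A criterion for hypocontinuity}\label{bilinear}

Recall that a bilinear map is hypocontinuous if, when either argument runs through a bounded set, it is equicontinuous in the other. The next theorem plays the role of \cite[Theorem 21]{Dab2}. It reduces hypocontinuity to a property of covectors.

\begin{theorem}\label{criterion}
Let $\lambda,\lambda',\lambda''$ be systems of cones and let $\Pi$ be a proper kernel field on $M^a\times M^b$. Assume that, for all $l,m,n\ge0$ and all $\ph_j\to\ph$, the relations
\[
(\alpha,\beta,\zeta)\in W_\infty(\Pi^{(l)}(\ph_j)),\qquad(-\alpha,\xi)\in\lambda_{a+m}(\ph),\qquad(-\beta,\eta)\in\lambda'_{b+n}(\ph)
\]
imply both of the following:
\begin{enumerate}
\item[(i)] $(\xi,\zeta,\eta)\in\lambda''_{m+l+n}(\ph)$;
\item[(ii)] if $(\xi,\zeta,\eta)=0$, then $(\alpha,\beta)=0$.
\end{enumerate}
Then $\Pi(F,G)=\la\Pi,F^{(a)}\otimes G^{(b)}\ra$ defines a hypocontinuous map $\F_\lambda\times\F_{\lambda'}\to\F_{\lambda''}$. It sends $\F^{ec}_\lambda\times\F^{ec}_{\lambda'}$ into $\F^{ec}_{\lambda''}$.
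\end{theorem}

\begin{proof}
By (ii), Lemma \ref{Leibniz} applies to $\Pi$ and $F^{(a)}\otimes G^{(b)}$. So $\Pi(F,G)$ is smooth and proper. Up to permutations of variables, its derivatives are finite sums of the contractions
\[
T_{m,l,n}=\Pi^{(l)}\circ\big(F^{(a+m)}\otimes G^{(b+n)}\big)
\]
over $M^{a+b}$. By (i) and Lemma \ref{contraction}, $\Pi(F,G)\in\F_{\lambda''}$. The version of that lemma for $W_\infty$ gives the last assertion.

Let $\B\subset\F_{\lambda'}$ be bounded, and let $(c,B)$ be a test set for $\lambda''$ of degree $m+l+n$. For $G\in\B$ and $(t,v)\in B$, put
\[
U=\Pi^{(l)}(c(t))\circ G^{(b+n)}(c(t)),\qquad w=U\circ v\in\D'(M^{a+m}),
\]
where we contract first over $M^b$ and then over $M^{l+n}$. We claim that $w$ is well defined and that the set $B'$ of all these pairs $(t,w)$ is a test set for $\lambda$.

Take any net $(G_j,t_j,v_j)$ with $t_j\to t$; all cones below are taken at $c(t)$. By Lemma \ref{bounded}, the net $G_j^{(b+n)}(c(t_j))$ is bounded in $\E'$ and its set $W$ lies in $\lambda'_{b+n}$. With the properness of $\Pi$, this gives the support condition of Lemma \ref{contraction} for both contractions. For the first one, \eqref{noopposite} is (ii) with $\alpha=0$ and $\xi=0$. For the second one, (i) shows that $(0,\zeta,\eta)\in W(U_j)$ implies $(0,\zeta,\eta)\in\lambda''_{m+l+n}$. Thus \eqref{noopposite} holds because $B$ is a test set. Hence $(w_j)$ is locally bounded. Taking constant nets, we see that $w$ is defined. Since $[0,1]$ is compact, we also see that the $w$ are bounded in $\D'$.

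Now let $(\alpha,-\xi)\in W(w_j)\cap-\lambda_{a+m}$. There are $\beta,\zeta,\eta$ such that the three relations of the theorem hold and $-(\xi,\zeta,\eta)\in W(v_j)$. By (i) and the test set condition, $(\xi,\zeta,\eta)=0$. By (ii), $\alpha=0$. This proves the claim.

Changing the order of the contractions gives
\[
|\la T_{m,l,n}(c(t)),v\ra|=|\la F^{(a+m)}(c(t)),w\ra|\le p_{c,B'}(F).
\]
Permutations of variables preserve test sets. So the maps $\Pi(\cdot,G)$, $G\in\B$, are equicontinuous. The argument in the other variable is the same.
\end{proof}

With $a=b=0$ and $\Pi=1$, we see that for multiplicative $\lambda$ the pointwise product is hypocontinuous on $\F_\lambda$ and preserves $\F_\lambda^{ec}$.

\section{Application to the Peierls bracket and to retarded products}\label{application}

The retarded and advanced products and the Peierls bracket are
\[
R^\pm(F,G)(\ph)=\la\Delta^\pm_\ph,F^{(1)}(\ph)\otimes G^{(1)}(\ph)\ra,\qquad
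\{F,G\}(\ph)=\la\Delta_\ph,F^{(1)}(\ph)\otimes G^{(1)}(\ph)\ra .
\]
Let $\Gamma$, $\mu$ and $o$ be as in Examples \ref{mu} and \ref{o}. We call $\Gamma$ \emph{invariant} if, for every $\ph$, the relations $\alpha\in\Gamma_\ph$ and $\alpha\sim\alpha'$ imply $\alpha'\in\Gamma_\ph$. This holds when $\Gamma_\ph\supset\overline{V_+}(g_\ph)$. It also holds when $\Gamma_\ph\subset V_+(g_\ph)\cup0$, which is the case considered in \cite[\S 7]{Dab2}.

\begin{lemma}\label{cones}
Fix $\ph$, and let $\gamma,\gamma'\in T^*M$.
\begin{enumerate}
\item[(a)] Let $\lambda$ be $o$ or $\mu$. If $(\xi,\gamma)\in o_{m+1}$ and $(-\gamma,\eta)\in\lambda_{n+1}$, then $(\xi,\eta)\in\lambda_{m+n}$.
\item[(b)] Suppose $\Gamma\supset\overline{V_+}(g_\ph)$. If $(\xi,-\gamma)\in\mu_{m+1}$, $(\gamma',\eta)\in\mu_{n+1}$ and $\gamma\sim\gamma'$, then $(\xi,\eta)\in\mu_{m+n}$. If moreover $(\xi,\eta)=0$, then $\gamma$ and $\gamma'$ are zero.
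\end{enumerate}
\end{lemma}

\begin{proof}
The two signs are treated in the same way, so we consider one.

(a) Let $\lambda=o$, and suppose that all components of $(\xi,\eta)$ but one lie in $\Gamma$. By symmetry, let the remaining component be $\eta_i$. From $\xi\in\Gamma^m$ we get $-\gamma\in\Gamma$, and hence $\eta_i\in-\Gamma$. Now let $\lambda=\mu$ and $(\xi,\eta)\in\Gamma^{m+n}$. Again $-\gamma\in\Gamma$, so $(-\gamma,\eta)=0$. Then $\xi=0$, because $o\subset\mu$.

(b) Let $(\xi,\eta)\in\Gamma^{m+n}$. If $\gamma\ne0$, one of $-\gamma,\gamma'$ is a nonzero element of $\Gamma$. This contradicts one of the two hypotheses. So $\gamma$ and $\gamma'$ are zero, and then $\xi=0$ and $\eta=0$.
\end{proof}

\begin{theorem}\label{main}
Suppose that Assumption \ref{A1} holds. If $X=\E$, suppose also that Assumption \ref{A2} holds.
\begin{enumerate}
\item[(a)] Let $\Gamma_\ph\supset\overline{V_+}(g_\ph)$ for all $\ph$, equality being allowed. With the pointwise product and the Peierls bracket, $\F_\mu$ is a complete nuclear Poisson algebra, and both operations are hypocontinuous. The equicausal functionals $\F_\mu^{ec}$ form a dense Poisson subalgebra containing the local functionals.
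\item[(b)] Let $\Gamma$ be invariant. Then $R^\pm$ are hypocontinuous maps $\F_o\times\F_o\to\F_o$ and $\F_\mu\times\F_o\to\F_\mu$. The conclusions of \textup{(a)} hold for $\F_o$ and $\F_o^{ec}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assumption \ref{A2} holds in both cases, by Lemma \ref{causal}. The statements on the topology, the product and local functionals have already been proved. By Proposition \ref{propagators}, $\Delta^\pm$ and $\Delta$ are proper kernel fields.

\step{1}{Retarded and advanced products.}
Let $\Gamma$ be invariant and $\ph_j\to\ph$. Proposition \ref{propagators}(c) gives $W_\infty(\Delta^\pm_{\ph_j})\subset o_2(\ph)$, and \eqref{local} gives $W_\infty(P^{(l)}(\ph_j))\subset o_{l+2}(\ph)$. Call a \emph{chain} an alternating product of factors $\Delta^\pm$ and $P_I$, regarded as a kernel in all its variables. The empty chain is the identity. A chain is obtained by successive contractions over one copy of $M$. Each contracted variable coincides, on the support, with a remaining variable of an adjacent factor $P_I$, so the support condition of Lemma \ref{contraction} holds. Condition \eqref{noopposite} holds by \eqref{onozero}. By Lemma \ref{cones}(a) and induction, the set $W_\infty$ of every chain is contained in $o(\ph)$.

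By \eqref{chain}, $W_\infty((\Delta^\pm)^{(l)}(\ph_j))\subset o_{l+2}(\ph)$. We apply Theorem \ref{criterion} with $\Pi=\Delta^\pm$, $\lambda'=o$ and $\lambda=\lambda''\in\{o,\mu\}$. Condition (i) follows from two applications of Lemma \ref{cones}(a). For (ii), property \eqref{onozero} gives first $\beta=0$ and then $\alpha=0$.

\step{2}{The bracket on $\F_\mu$.}
Let $\Gamma_\ph\supset\overline{V_+}(g_\ph)$. By \eqref{chain}, $\Delta^{(l)}$ is a signed sum of the differences
\begin{multline*}
\Delta^+P_{I_1}\Delta^+\cdots P_{I_r}\Delta^+-\Delta^-P_{I_1}\Delta^-\cdots P_{I_r}\Delta^-\\
=\sum_{i=0}^r\big(\Delta^-P_{I_1}\cdots\Delta^-P_{I_i}\big)\,\Delta\,\big(P_{I_{i+1}}\Delta^+\cdots P_{I_r}\Delta^+\big).
\end{multline*}
Each term on the right consists of one factor $\Delta$ between two chains. Let $(\alpha,\beta,\zeta)\in W_\infty(\Delta^{(l)}(\ph_j))$. By Step 1, Lemma \ref{contraction} and Proposition \ref{propagators}(c), the components of $\zeta$ split into two groups $\zeta',\zeta''$, and there are $\gamma\sim\gamma'$ with
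\[
(\alpha,-\gamma,\zeta')\in o,\qquad(\gamma',\beta,\zeta'')\in o .
\]
Suppose that $(-\alpha,\xi)\in\mu$ and $(-\beta,\eta)\in\mu$. Lemma \ref{cones}(a) gives
\[
(\xi,\zeta',-\gamma)\in\mu,\qquad(\gamma',\zeta'',\eta)\in\mu .
\]
By Lemma \ref{cones}(b), $(\xi,\zeta,\eta)\in\mu$. If this covector is zero, then $\gamma$ and $\gamma'$ are zero, and so are $\alpha$ and $\beta$ by \eqref{onozero}. Thus Theorem \ref{criterion} applies with $\Pi=\Delta$ and $\lambda=\lambda'=\lambda''=\mu$.

\step{3}{The Poisson identities.}
The bracket is a derivation in each argument. It is antisymmetric because $\Delta^+$ and $\Delta^-$ are transposes. Hence the cyclic sum of $\{\{F_1,F_2\},F_3\}$ is a derivation in each argument. It is also separately continuous. By Theorem \ref{topology}, it suffices to show that it vanishes for $F_i=\Phi_{f_i}$.

For signs $\epsilon_1,\epsilon_2,\epsilon_3$, not all equal, let $[\epsilon_1\epsilon_2\epsilon_3]$ be the third derivative of the action at $\ph$ evaluated on the sections $\Delta_\ph^{\epsilon_i}f_i$. Their supports have compact intersection. Formula \eqref{chain} with $l=1$ gives
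\[
\{\{\Phi_{f_1},\Phi_{f_2}\},\Phi_{f_3}\}(\ph)=[{+}{-}{+}]-[{-}{+}{+}]+[{-}{+}{-}]-[{+}{-}{-}].
\]
The third derivative is symmetric. So under cyclic permutations of the $f_i$, the first two symbols run through the same three values, and so do the last two. The cyclic sum vanishes.
\end{proof}

\begin{remark}
One can also require compact spacetime support. Let $\F_\lambda(K)$ be the closed subspace of those $F$ with $\supp F^{(1)}(\ph)\subset K$ for all $\ph$. The union over compact $K$ is a countable strict inductive limit. It is therefore complete and nuclear, and each of its bounded sets lies in one step. Suppose that a metric $g'$ as after Assumption \ref{A2} exists. By \eqref{chain}, the operations of Theorem \ref{main} send pairs of functionals supported in $K$ to functionals supported in $J^+_{g'}(K)\cap J^-_{g'}(K)$. So they are hypocontinuous on the inductive limits. In particular, for a semilinear equation on $(M,g)$, the space $\F_{\mu c}((M,g),\U;\mathbb C)$ of \cite[Example 17]{Dab2} is a Poisson algebra.
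\end{remark}

\section{Optimality}\label{optimal}

We keep the hypotheses of Theorem \ref{main} and take $\Gamma_\ph=\overline{V_+}(g_\ph)$. For a cutoff $\chi\ge0$ and $\ph\in\U$, we shall use the local functionals
\begin{equation}\label{qk}
q_k(\psi)=\int_M\chi\sum_{i\le k}|\nabla^i(\psi-\ph)|^2 .
\end{equation}

\begin{theorem}\label{nogo}
Let $\mathfrak g$ be the Lie algebra generated by the local functionals under the Peierls bracket, and let $\ph\in\U$. There is no vector topology on $\mathfrak g$, locally convex or not, for which evaluation at $\ph$ is continuous and the bracket is jointly continuous. If $P$ does not depend on the field, no Hausdorff vector topology on $\mathfrak g$ makes the bracket jointly continuous.
\end{theorem}

By restriction, the same is true of every Lie algebra of functionals that contains $\mathfrak g$.

\begin{proof}
Let $\tau$ be a temporal function for $g_\ph$, and let $K$ be a closed coordinate ball in $\Sigma=\{\tau=0\}$. Let $V$ be the Fr\'echet space of real sections over $\Sigma$ supported in $K$. It is not normable, since $d\ge2$. For $a\in V$, let $u_a$ be the solution of $P_\ph u_a=0$ with Cauchy data $(a,0)$; it is supported in $J_\ph^+(K)\cup J_\ph^-(K)$ \cite[Theorem 3.2.11]{BGP}. Take a smooth $\omega$ equal to $0$ for $\tau\le-1$ and to $1$ for $\tau\ge1$. Then $f_a=P_\ph(\omega u_a)$ belongs to $\D$ and satisfies $\Delta_\ph f_a=u_a$.

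In \eqref{qk} take $\chi=1$ near $K$. Since $q_k^{(1)}(\ph)=0$,
\begin{equation}\label{double}
\{\{q_k,\Phi_{f_a}\},\Phi_{f_a}\}(\ph)=q_k^{(2)}[u_a,u_a]=2\int_M\chi\sum_{i\le k}|\nabla^iu_a|^2 .
\end{equation}
Suppose that a topology as in the first assertion exists. Then there is a neighbourhood $\mathscr N$ of $0$ such that $|\{\{F,G\},H\}(\ph)|\le1$ for all $F,G,H\in\mathscr N$. The set $V_0=\{a\in V:\Phi_{f_a}\in\mathscr N\}$ is absorbing. For each $k$, a positive multiple of $q_k$ lies in $\mathscr N$, so \eqref{double} is bounded on $V_0$. By the Sobolev embedding, $V_0$ is bounded in $V$. Its closed absolutely convex hull is a bounded barrel, hence a bounded neighbourhood of $0$. Thus $V$ is normable, a contradiction.

If $P$ does not depend on the field, the double bracket in \eqref{double} is a constant functional. A Hausdorff vector topology induces the usual topology on the line of constants, and the same argument applies.
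\end{proof}

Note that $R^+(F,G)(\ph)$ is defined for every $G\in\F_\mu$ as soon as $F^{(1)}(\ph)$ is smooth.

\begin{theorem}\label{converse}
For $G\in\F_\mu$, the following are equivalent.
\begin{enumerate}
\item[(a)] $G\in\F_o$.
\item[(b)] $R^+(\cdot,G)$ is defined on $\F_\mu$ and maps it continuously into itself.
\item[(c)] $R^+(F,G)\in\F_\mu$ for every $F\in\F_\mu^{ec}$ whose first derivatives are smooth.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{main} shows that (a) implies (b), and (b) clearly implies (c). Suppose that (a) fails. By Lemma \ref{Leibniz} and \eqref{onozero}, $Y=\Delta^+\circ G^{(1)}$ is a proper kernel field on $M$.

\step{1}{A forbidden covector for $Y$.}
Suppose that, for all $n\ge0$, all $\ph_j\to\ph$ and both signs,
\[
(\alpha,\zeta)\in W(Y^{(n)}(\ph_j)),\quad\zeta\in(\pm\Gamma_\ph)^n\quad\Longrightarrow\quad\alpha\in\mp\Gamma_\ph .
\]
Since $G^{(1)}=PY$, the kernel $G^{(n+1)}$ is a sum of contractions $P^{(l)}\circ Y^{(n-l)}$. By \eqref{local} and the convexity of $\Gamma_\ph$, it satisfies the same implication. As it is symmetric, we would get $G\in\F_o$. So there are $n$, a net $\ph_j\to\ph$ and $(\alpha,\zeta)\in W(Y^{(n)}(\ph_j))$ such that, say, $\zeta\in\Gamma_\ph^n$ and $\alpha\notin-\Gamma_\ph$. The other sign is treated by changing the sign of $\gamma$ below. In particular $\alpha\ne0$. Let $x$ be its base point.

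\step{2}{Construction of $F$.}
Choose a compact $K\ni x$ with $\supp G^{(k)}(\ph_j)\subset K^k$ for all $j$ and $k\le n+2$. Let $\tau$ be a temporal function for $g_\ph$, and take $y$ with $\tau(y)<\min_K\tau$. By \eqref{order}, a small neighbourhood $O$ of $y$ is eventually disjoint from $J^+_{\ph_j}(K)$. By \eqref{chain}, for $k\le n+1$ the kernel $Y^{(k)}(\ph_j)$ then vanishes wherever one of its variables lies in $O$.

Pick a nonzero $\gamma\in\Gamma_\ph$ over $y$. After shrinking $O$, choose a diffeomorphism $\kappa$ of $O$ onto a neighbourhood $O'$ of $x$, disjoint from $O$, with $\kappa^*\alpha=\gamma$. Trivialize $E$ over $O$ and $O'$. Let $A\in\Psi^0$ be scalar, with kernel compactly supported in $O'\times O'$. We take it equal to the identity microlocally near $\alpha$, and microlocalized in a small conic neighbourhood of $\alpha$. Put
\[
T=\kappa^*A,\qquad Q(\psi)=\la\psi,T\psi\ra .
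\]
The first derivatives of $Q$ are smooth. Up to transposition, the wave front set of $Q^{(2)}=T+T^t$ is close to the ray of $(\gamma,-\alpha)$. This ray lies in the open set $\mu_2(\ph)\setminus0$, because $\gamma\notin-\Gamma_\ph$ and $-\alpha\notin\Gamma_\ph$. So we can choose $A$ such that $WF(Q^{(2)})\subset\mu_2(\ph)$.

In \eqref{qk}, take $\chi=1$ near a connected compact set containing $O\cup O'$, and take $k$ large. If $q_k(\psi)\le\varepsilon$ with $\varepsilon$ small, then $g_\psi$ is close to $g_\ph$ on this set. The two time orientations agree on all of it or are opposite on all of it, and $\mu_2$ does not distinguish these cases. Hence $WF(Q^{(2)})\subset\mu_2(\psi)$. Let $\omega\in C^\infty(\R)$ equal $1$ near $0$ and vanish on $[\varepsilon,\infty)$. Since $\mu$ is multiplicative, $F=\omega(q_k)\,Q$ belongs to $\F^{ec}_\mu$. Its first derivatives are smooth.

\step{3}{Conclusion.}
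For $\psi$ near $\ph$ we have $R^+(F,G)(\psi)=\la\psi,(T+T^t)Y(\psi)\ra$. Differentiate $n+1$ times at $\ph_j$, with the first direction supported in $O$. Eventually, all the terms in which this direction falls on $Y$ vanish, and so does the remaining term containing $T^t$. Thus
\[
R^+(F,G)^{(n+1)}(\ph_j)=T\circ Y^{(n)}(\ph_j)\qquad\text{on }O\times M^n .
\]
By Lemma \ref{contraction}, $(\alpha,\zeta)\notin W((1-A)\circ Y^{(n)}(\ph_j))$. Hence $(\alpha,\zeta)\in W(A\circ Y^{(n)}(\ph_j))$. Pulling back by $\kappa$, we find that $W(R^+(F,G)^{(n+1)}(\ph_j))$ contains $(\gamma,\zeta)$, which is a nonzero element of $\Gamma_\ph^{n+1}$. So (c) fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGP} C.~B\"ar, N.~Ginoux and F.~Pf\"affle, \emph{Wave equations on Lorentzian manifolds and quantization}, European Mathematical Society, 2007.

\bibitem{BS} A.~N.~Bernal and M.~S\'anchez, \emph{Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes}, Comm. Math. Phys. \textbf{257} (2005), 43--50.

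\bibitem{BDH} C.~Brouder, N.~V.~Dang and F.~H\'elein, \emph{Continuity of the fundamental operations on distributions having a specified wave front set (with a counterexample by Semyon Alesker)}, Studia Math. \textbf{232} (2016), 201--226.

\bibitem{BF} R.~Brunetti and K.~Fredenhagen, \emph{Microlocal analysis and interacting quantum field theories: renormalization on physical backgrounds}, Comm. Math. Phys. \textbf{208} (2000), 623--661.

\bibitem{BFR} R.~Brunetti, K.~Fredenhagen and P.~L.~Ribeiro, \emph{Algebraic structure of classical field theory: kinematics and linearized dynamics for real scalar fields}, Comm. Math. Phys. \textbf{368} (2019), 519--584; arXiv:1209.2148.

\bibitem{Col} G.~Collini, \emph{Fedosov quantization and perturbative quantum field theory}, arXiv:1603.09626.

\bibitem{Dab1} Y.~Dabrowski, \emph{Functional properties of generalized H\"ormander spaces of distributions I: duality theory, completions and bornologifications}, preprint, 2014.

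\bibitem{Dab2} Y.~Dabrowski, \emph{Functional properties of generalized H\"ormander spaces of distributions II: multilinear maps and applications to spaces of functionals with wave front set conditions}, arXiv:1412.1749.

\bibitem{DB} Y.~Dabrowski and C.~Brouder, \emph{Functional properties of H\"ormander's space of distributions having a specified wavefront set}, Comm. Math. Phys. \textbf{332} (2014), 1345--1380.

\bibitem{HRV} E.~Hawkins, K.~Rejzner and B.~Visser, \emph{A novel class of functionals for perturbative algebraic quantum field theory}, arXiv:2312.15203.

\bibitem{Ho} L.~H\"ormander, \emph{The analysis of linear partial differential operators}, vols.~I and III, Springer, 1983 and 1985.

\bibitem{KM} A.~Kriegl and P.~W.~Michor, \emph{The convenient setting of global analysis}, American Mathematical Society, 1997.

\bibitem{Pi} A.~Pietsch, \emph{Nuclear locally convex spaces}, Springer, 1972.

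\bibitem{Ra} M.~J.~Radzikowski, \emph{Micro-local approach to the Hadamard condition in quantum field theory on curved space-time}, Comm. Math. Phys. \textbf{179} (1996), 529--553.

\bibitem{St} A.~Strohmaier, \emph{Microlocal properties of Cauchy evolution under metric variations}, arXiv:2611.12488.

\bibitem{Zw} M.~Zworski, \emph{Semiclassical analysis}, American Mathematical Society, 2012.

\end{thebibliography}
\end{document}
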